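\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Prob}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Rea}{\operatorname{Re}}

\title[Fourier Restriction for Moran Measures]
{Fourier Restriction for Moran Measures: A Short Proof of the Moment Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short, self-contained proof of Jinjun Li's restriction criterion
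for weighted Moran measures with bounded one-level frame bounds. For
$2<s<\infty$, it states that the $L^2(\mu)\to L^s(\R)$ extension estimate,
the condition $\widehat\mu\in L^s(\R)$, and the summability of the
one-level Fourier moments $G_{s,n}$ are equivalent. The main estimate is
read off from a single coordinate of the Lagrange equation of a maximizer.
It is explicit and holds at every level, with no smallness assumption.

The argument also applies when the frame bounds $C_n$ are unbounded.
The condition $\sum_nG_{s,n}<\infty$ is always necessary for extension,
and $\sum_nC_n^{s/(s-2)}G_{s,n}<\infty$ is always sufficient. The power
$s/(s-2)$ cannot be lowered.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

The Fourier transform of a finite complex measure $\nu$ on $\R$ is
normalized by
\[
 \widehat\nu(\xi)=\int e^{-2\pi i\xi x}\dd\nu(x),
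\]
and an integrable function $f$ is identified with the measure $f\,dx$.

A probability measure $\mu$ admits \emph{restriction at} $p\in[1,2]$ if
$\|\widehat f\|_{L^2(\mu)}\lesssim\|f\|_{L^p(\R)}$ for all Schwartz
functions $f$. This is automatic for $p=1$. For $p>1$ it is equivalent, by
duality, to the \emph{extension estimate}
$\|\widehat{g\mu}\|_{L^s(\R)}\lesssim\|g\|_{L^2(\mu)}$ with $s=p/(p-1)$.
Sufficient conditions in terms of ball masses and Fourier decay go back to
Mockenhaupt, Mitsis and Bak--Seeger \cite{Mockenhaupt,Mitsis,BakSeeger}.
Finer conditions, involving the Fourier spectrum and $L^q$-dimensions, are
due to Carnovale, Fraser and de Orellana \cite{CFdORestriction,CFdOLq}.
For a class of infinite convolutions, Li \cite{Li} recently found a
condition that is both necessary and sufficient. The purpose of this note
is to give a simpler proof of Li's theorem.

We follow the notation of \cite{Li}. Fix integers $R_n\ge2$ and
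probability vectors $(w_{n,b})_{0\le b<R_n}$ for $n\ge1$, and let
$Q_n=R_1\cdots R_n$, with $Q_0=1$. The \emph{weighted Moran measure} with
these data is
\[
 \mu=\sigma_1*\sigma_2*\cdots,\qquad
 \sigma_n=\sum_{b=0}^{R_n-1}w_{n,b}\,\delta_{b/Q_n}.
\]
Its masks, one-level frame bounds and one-level Fourier moments are
\[
 m_n(t)=\sum_{b=0}^{R_n-1}w_{n,b}e^{-2\pi ibt},\qquad
 C_n=R_n\max_bw_{n,b},\qquad
 G_{s,n}=\sum_{k=1}^{R_n-1}|m_n(k/R_n)|^s.
\]
Let $p_{\rm res}(\mu)$ be the supremum of the exponents $p\in[1,2]$ at
which restriction holds, and put
\[
 C_*=\sup_nC_n,\qquad
 s_c(\mu)=\inf\Bigl\{s>2:\sum_nG_{s,n}<\infty\Bigr\},
\]
where $\inf\varnothing=\infty$. The result to be proved is
\cite[Main Theorem~A]{Li}.

\begin{maintheorem}[Li; Theorem~\ref{thm:criterion} and
Corollary~\ref{cor:critical} below]
Let $C_*<\infty$. For each $2<s<\infty$, these three conditions are
equivalent:
\begin{enumerate}
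\item[\textup{(i)}]
$\|\widehat{g\mu}\|_{L^s(\R)}\lesssim\|g\|_{L^2(\mu)}$ for all
$g\in L^2(\mu)$;
\item[\textup{(ii)}] $\widehat\mu\in L^s(\R)$;
\item[\textup{(iii)}] $\sum_nG_{s,n}<\infty$.
\end{enumerate}
Moreover $p_{\rm res}(\mu)=s_c(\mu)/(s_c(\mu)-1)$, the quotient being read
as $1$ if $s_c(\mu)=\infty$. If $2<s_c(\mu)<\infty$, then restriction at
$p_{\rm res}(\mu)$ is equivalent to $\sum_nG_{s_c(\mu),n}<\infty$.
\end{maintheorem}

As in \cite{Li}, sufficiency is proved by multiplying one-level estimates,
and necessity by evaluating $\widehat\mu$ at the frequencies $kQ_{n-1}$.
The proof in \cite{Li} rests on three technical steps. We replace two of
them and remove the third.

The main one is a bound $1+O(G_{s,n})$ for the one-level extension
constant. In \cite[Lemma~2.3]{Li} it is proved for almost orthogonal
frames by a stability argument. Three small parameters are chosen in turn,
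a Gram matrix estimate on the large coefficients shows that the relevant
vectors lie near a multiple of one frame vector, and a perturbation
estimate handles those vectors. The initial levels are treated separately.
We instead take a maximizer, look at the largest coordinate of its Lagrange
equation, and apply H\"older's inequality (Lemma~\ref{lem:frame}). This
needs no auxiliary parameters, no case distinction and no almost
orthogonality. Our constant, unlike Li's, depends on the frame bound, but
this costs nothing in the theorem.

The second step is a lower bound for the Fourier transforms of the tails of
$\mu$. In \cite[Lemma~2.1]{Li} it is derived from $C_*<\infty$ by splitting
off one digit and smoothing it. Here it follows from
$\sin\pi x\ge\sin^2\pi x$ on $[0,1]$ and $\widehat\mu(Q_n)\to0$
(Lemma~\ref{lem:tail}). The third step is the passage from finitely many
levels to $\mu$, for which \cite[Proposition~2.2]{Li} uses a second
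induction over the tails and a martingale on the digit space. Both become
unnecessary if one tests on continuous functions and applies Fatou's lemma
on a centered period.

None of our estimates requires $C_*<\infty$, so the proof gives a little
more than the Main Theorem. For every weighted Moran measure,
\[
 \sum_nC_n^{s/(s-2)}G_{s,n}<\infty
 \quad\Longrightarrow\quad\text{(i)}
 \quad\Longrightarrow\quad\text{(ii)}
 \quad\Longrightarrow\quad\text{(iii)},
\]
and the power $s/(s-2)$ is optimal for each $s>2$. Main Theorems~B and~C of
\cite{Li} apply the criterion to particular digit sets. We do not revisit
those constructions.

The tools are classical. Inspecting an eigenvector equation at its largest
coordinate is Gershgorin's argument \cite{Gershgorin}, and the nonlinear
eigenvector equation for $\ell^p$ operator norms underlies Boyd's power
method \cite{Boyd}. In sharp restriction theory, Tang and Xu \cite{TangXu}
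use the Euler--Lagrange equation of a maximizer centered at the maximum of
its extension. The induction in Proposition~\ref{prop:iteration} is the
first part of the proof of \cite[Proposition~2.2]{Li}. It is a form of the
tensorization argument of Bonami and Beckner \cite{Bonami,Beckner}, and it
has predecessors for Cantor measures in Lai--Wang
\cite[Section~3]{LaiWang} and \L{}aba--Wang \cite[Section~5]{LabaWang}.
The centered cosine in Lemma~\ref{lem:tail} and the use of the
Plancherel--P\'olya sampling inequality \cite{PlancherelPolya} are also
taken from \cite{Li}. The bound in that lemma degenerates only when the
tail concentrates on $\{0,1\}$; compare the exceptional tail limit
$(\delta_0+\delta_1)/2$ isolated by An, Fu and Lai \cite{AnFuLai}. No
result of these papers is assumed below.

Constants implied by $\lesssim$ may depend on the exponents and on $\mu$,
but not on the test function. From now on
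\[
 2<s<\infty,\qquad \beta=\frac{s}{s-2}.
\]
Section~\ref{sec:criterion} contains the whole proof of the Main Theorem.
Section~\ref{sec:sharp} shows that the power $\beta$ is optimal.

\section{A variational proof of the moment criterion}\label{sec:criterion}

In this section $\mu$ is an arbitrary weighted Moran measure. We first
record the tail bound and the iteration, and then prove the one-level
estimate and the criterion.

\subsection{Digits and tails}

Take independent digits $J_n$ with $\Prob(J_n=b)=w_{n,b}$, and set
\[
 X=\sum_{n\ge1}\frac{J_n}{Q_n},\qquad
 X_N=\sum_{n=1}^N\frac{J_n}{Q_n},\qquad Z_N=Q_N(X-X_N).
\]
The law of $X$ is $\mu$. Denote the laws of $X_N$ and $Z_N$ by $\mu_N$ and
$\nu_N$, so that $\mu_0=\delta_0$ and $\nu_0=\mu$. We have $Q_NX_N\in\Z$,
and $0\le Z_N\le1$ because $\sum_{n>N}(R_n-1)/Q_n=1/Q_N$.

\begin{lemma}\label{lem:tail}
For $n\ge1$ and every integer $k$ with $|k|\le R_n/2$,
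\[
 |\widehat\mu(kQ_{n-1})|
 \ge\frac{1-\Rea\widehat\mu(Q_n)}2\,|m_n(k/R_n)|.
\]
\end{lemma}

\begin{proof}
Modulo one, $Q_{n-1}X\equiv(J_n+Z_n)/R_n$ and $Q_nX\equiv Z_n$. Since $J_n$
and $Z_n$ are independent,
\[
 \widehat\mu(kQ_{n-1})=m_n(u)\,\widehat\nu_n(u),\qquad
 \widehat\mu(Q_n)=\widehat\nu_n(1),
\]
where $u=k/R_n$. As $|u|\le1/2$, every $x\in[0,1]$ satisfies
\[
 \cos\bigl(2\pi u(x-\tfrac12)\bigr)\ge\sin\pi x\ge\sin^2\pi x
 =\frac{1-\cos2\pi x}2.
\]
Integration against $\nu_n$ gives
$|\widehat\nu_n(u)|\ge\Rea\bigl(e^{\pi iu}\widehat\nu_n(u)\bigr)
\ge\frac12\bigl(1-\Rea\widehat\nu_n(1)\bigr)$.
\end{proof}

\subsection{From one level to all levels}

Let $K_n$ be the least constant such that
\begin{equation}\label{eq:one-level}
 \sum_{k=0}^{R_n-1}\Bigl|\sum_bw_{n,b}h_be^{-2\pi ibk/R_n}\Bigr|^s
 \le K_n\Bigl(\sum_bw_{n,b}|h_b|^2\Bigr)^{s/2}
 \qquad(h\in\C^{R_n}).
\end{equation}
The choice $h\equiv1$ shows that $K_n\ge1$.

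\begin{proposition}\label{prop:iteration}
If $P=\prod_nK_n$ is finite, then
$\|\widehat{g\mu}\|_{L^s(\R)}^s\le P\|g\|_{L^2(\mu)}^s$ for all
$g\in L^2(\mu)$.
\end{proposition}

\begin{proof}
We show by induction that, for every continuous $g:\R\to\C$,
\begin{equation}\label{eq:finite}
 \int_0^{Q_N}|\widehat{g\mu_N}|^s\dd\xi
 \le K_1\cdots K_N\,\|g\|_{L^2(\mu_N)}^s.
\end{equation}
For $N=0$ both sides equal $|g(0)|^s$. For $N\ge1$, put
$g_b(x)=g(x+b/Q_N)$ and $F_b=\widehat{g_b\mu_{N-1}}$. Each $F_b$ has period
$Q_{N-1}$, so
\[
 \widehat{g\mu_N}(\xi+kQ_{N-1})
 =\sum_bw_{N,b}\bigl(e^{-2\pi ib\xi/Q_N}F_b(\xi)\bigr)e^{-2\pi ibk/R_N}
 \qquad(0\le k<R_N).
\]
By \eqref{eq:one-level}, the triangle inequality in $L^{s/2}$ and the
induction hypothesis,
\begin{align*}
 \int_0^{Q_N}|\widehat{g\mu_N}|^s\dd\xi
 &\le K_N\int_0^{Q_{N-1}}\Bigl(\sum_bw_{N,b}|F_b|^2\Bigr)^{s/2}\dd\xi\\
 &\le K_N\Bigl(\sum_bw_{N,b}\|F_b\|_{L^s[0,Q_{N-1}]}^2\Bigr)^{s/2}\\
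 &\le K_1\cdots K_N
 \Bigl(\sum_bw_{N,b}\|g_b\|_{L^2(\mu_{N-1})}^2\Bigr)^{s/2}.
\end{align*}
The last sum is $\|g\|_{L^2(\mu_N)}^2$, which proves \eqref{eq:finite}.

By periodicity, the integral in \eqref{eq:finite} may be taken over
$[-Q_N/2,Q_N/2]$, and these intervals exhaust $\R$. Since $X_N\to X$ within
$[0,1]$, we have $\widehat{g\mu_N}\to\widehat{g\mu}$ pointwise and
$\|g\|_{L^2(\mu_N)}\to\|g\|_{L^2(\mu)}$. Fatou's lemma gives the assertion
for continuous $g$. It extends to all $g$ by density and Fatou's lemma,
because convergence in $L^2(\mu)$ implies pointwise convergence of the
transforms.
\end{proof}

\subsection{The one-level estimate and the criterion}

The next lemma is the heart of the proof. Inner products are linear in the
first variable.

\begin{lemma}\label{lem:frame}
Let $\phi_0,\ldots,\phi_{R-1}$ be unit vectors in a finite-dimensional
complex Hilbert space $\mathcal H$. Suppose that
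\[
 \sum_k|\langle f,\phi_k\rangle|^2\le C\|f\|^2\quad(f\in\mathcal H),
 \qquad
 \sum_{k\ne j}|\langle\phi_k,\phi_j\rangle|^s\le G\quad(0\le j<R).
\]
Then
\[
 K:=\max_{\|f\|=1}\sum_k|\langle f,\phi_k\rangle|^s
 \le1+\beta^sC^\beta G.
\]
\end{lemma}

\begin{proof}
Let $h$ be a unit vector attaining the maximum. Put
$c_k=\langle h,\phi_k\rangle$ and $t=\max_k|c_k|=|c_j|\le1$. Testing with
$f=\phi_0$, and using the frame bound, we get
\begin{equation}\label{eq:largest}
 1\le K=\sum_k|c_k|^s\le Ct^{s-2},
 \qquad\text{so}\qquad t^{-s}\le C^\beta.
\end{equation}
The function $f\mapsto\sum_k|\langle f,\phi_k\rangle|^s-K\|f\|^s$ is
nonpositive and vanishes at $h$. Its gradient at $h$ is therefore zero,
which means that
\[
 Kh=\sum_k|c_k|^{s-2}c_k\,\phi_k.
\]
Take the inner product with $\phi_j$ and move the term $k=j$ to the left.
Since $\sum_{k\ne j}|c_k|^s=K-t^s$, H\"older's inequality gives
\begin{equation}\label{eq:row}
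 (K-t^{s-2})\,t
 \le\sum_{k\ne j}|c_k|^{s-1}|\langle\phi_k,\phi_j\rangle|
 \le(K-t^s)^{1-1/s}G^{1/s}.
\end{equation}
By the weighted arithmetic--geometric mean inequality and $K\ge1$,
\[
 t^{s-2}\le\Bigl(1-\frac2s\Bigr)t^s+\frac2sK,
 \qquad\text{that is,}\qquad K-t^{s-2}\ge\frac{K-t^s}\beta.
\]
Inserting this in \eqref{eq:row} yields $K-t^s\le\beta^st^{-s}G$. The lemma
now follows from $t\le1$ and \eqref{eq:largest}.
\end{proof}

\begin{theorem}\label{thm:criterion}
Every weighted Moran measure has the following two properties.
\begin{enumerate}
\item[\textup{(a)}] If $\sum_nC_n^\beta G_{s,n}<\infty$, then
\[
 \|\widehat{g\mu}\|_{L^s(\R)}^s
 \le\exp\Bigl(\beta^s\sum_nC_n^\beta G_{s,n}\Bigr)\|g\|_{L^2(\mu)}^s
 \qquad(g\in L^2(\mu)).
\]
\item[\textup{(b)}] If $\widehat\mu\in L^s(\R)$, then
$\sum_nG_{s,n}<\infty$.
\end{enumerate}
In particular, conditions \textup{(i)}, \textup{(ii)} and \textup{(iii)} of
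the Main Theorem are equivalent when $C_*<\infty$.
\end{theorem}

\begin{proof}
(a) Fix $n$. Let $\mathcal H$ be the space of functions on
$\{b:w_{n,b}>0\}$ with inner product
$\langle f,h\rangle=\sum_bw_{n,b}f_b\overline{h_b}$, and consider the unit
vectors $\phi_k(b)=e^{2\pi ibk/R_n}$, $0\le k<R_n$. Parseval's identity on
$\Z/R_n\Z$ gives
\[
 \sum_k|\langle f,\phi_k\rangle|^2=R_n\sum_bw_{n,b}^2|f_b|^2
 \le C_n\|f\|^2.
\]
Also $\langle\phi_k,\phi_j\rangle=m_n((j-k)/R_n)$, so
$\sum_{k\ne j}|\langle\phi_k,\phi_j\rangle|^s=G_{s,n}$ for each $j$.
Lemma~\ref{lem:frame} shows that $K_n\le1+\beta^sC_n^\beta G_{s,n}$, and
Proposition~\ref{prop:iteration} gives (a).

(b) Let $\psi$ be the Fourier transform of a function in $C_c^\infty(\R)$
that equals one on $[0,1]$. Then $\widehat\mu=\widehat\mu*\psi$, and by
H\"older's inequality
\[
 \sum_{l\in\Z}|\widehat\mu(l)|^s
 \le\|\psi\|_1^{s-1}\int_\R|\widehat\mu(\xi)|^s
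 \sum_{l\in\Z}|\psi(l-\xi)|\dd\xi<\infty,
\]
the inner sum being bounded because $\psi$ is a Schwartz function. In
particular, there is $n_0$ such that $|\widehat\mu(Q_n)|\le1/2$ for
$n\ge n_0$. Each nonzero residue modulo $R_n$ has a representative with
$0<|k|\le R_n/2$, so Lemma~\ref{lem:tail} gives
\[
 \sum_{n\ge n_0}G_{s,n}
 \le4^s\sum_{n\ge n_0}\ \sum_{0<|k|\le R_n/2}|\widehat\mu(kQ_{n-1})|^s
 \le4^s\sum_{l\in\Z}|\widehat\mu(l)|^s<\infty.
\]
No integer occurs twice in the double sum, since
$Q_{n-1}\le|kQ_{n-1}|<Q_n$.

Finally, let $C_*<\infty$. Then (iii) implies (i) by (a), the choice
$g\equiv1$ shows that (i) implies (ii), and (ii) implies (iii) by (b).
\end{proof}

\begin{corollary}\label{cor:critical}
Let $C_*<\infty$ and $s_c=s_c(\mu)$. Then $p_{\rm res}(\mu)=s_c/(s_c-1)$,
read as $1$ if $s_c=\infty$. If $2<s_c<\infty$, then restriction at
$p_{\rm res}(\mu)$ is equivalent to $\sum_nG_{s_c,n}<\infty$.
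\end{corollary}

\begin{proof}
Let $S=\{s\in(2,\infty):\sum_nG_{s,n}<\infty\}$. By
Theorem~\ref{thm:criterion} and duality, the exponents in $[1,2)$ at which
restriction holds form the set
\[
 \{1\}\cup\{s/(s-1):s\in S\}.
\]
Its supremum is $s_c/(s_c-1)$. If restriction also holds at $p=2$, then
$\widehat\mu\in L^2\cap L^\infty$. In that case $S=(2,\infty)$ by
Theorem~\ref{thm:criterion}(b), and the supremum is already $2$. This
proves the formula. The last assertion is Theorem~\ref{thm:criterion} with
$s=s_c$.
\end{proof}

The proof of the Main Theorem is complete.

\section{Unbounded frame bounds and the optimal power}\label{sec:sharp}

Li \cite[Example~2.1]{Li} showed, for $s=4$, that (iii) need not imply (i)
when $C_*=\infty$. The digit laws in that example mix a point mass with the
uniform distribution. With different mixing weights, the same family shows
that the power $\beta$ in Theorem~\ref{thm:criterion}(a) is optimal for
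every $s>2$.

\begin{example}
Let $R_n=2^n$ and $\alpha_n=(2/R_n)^{2/s}$, and take
\[
 w_{n,b}=\alpha_n\mathbf 1_{\{b=0\}}+\frac{1-\alpha_n}{R_n}
 \qquad(0\le b<R_n).
\]
Then $\sum_nC_n^\gamma G_{s,n}<\infty$ for all $0\le\gamma<\beta$, but the
$L^2(\mu)\to L^s(\R)$ extension estimate fails.
\end{example}

\begin{proof}
We have $m_n(k/R_n)=\alpha_n$ for $1\le k<R_n$. Hence
\[
 G_{s,n}\le R_n\alpha_n^s=4R_n^{-1},\qquad
 C_n\le1+R_n\alpha_n\le3R_n^{1/\beta},
\]
and the series converges geometrically for $0\le\gamma<\beta$.

Let $I=[0,1/Q_N]$ and $g=\mathbf 1_I$. Since $X\in I$ whenever the first
$N$ digits vanish, $\mu(I)\ge\alpha_1\cdots\alpha_N=(2^N/Q_N)^{2/s}$. For
$|\xi|\le Q_N/6$ and $x\in I$ we have $\cos2\pi\xi x\ge1/2$, so
$|\widehat{g\mu}(\xi)|\ge\mu(I)/2$. Therefore
\[
 \frac{\|\widehat{g\mu}\|_{L^s(\R)}^s}{\|g\|_{L^2(\mu)}^s}
 \ge\frac{Q_N}{3\cdot2^s}\,\mu(I)^{s/2}
 \ge\frac{2^N}{3\cdot2^s}\longrightarrow\infty.\qedhere
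\]
\end{proof}

\end{document}
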